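# The unzipping transition of disordered pinning models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Poland–Scheraga (disordered pinning) model with IID binding energies, below its melting point, when a force pulls the strands apart at one end. Lubensky and Nelson predicted its behaviour near the critical force by reducing it to one particle in a Brownian potential. We prove these predictions for the full model, with bubbles of all sizes, and find the dynamical exponents at every force.

At distance $\delta$ below the critical point the mean unzipped length is asymptotic to $\sigma^2/(2\delta^2)$. The heat-bath dynamics of a chain of length $N$ has relaxation time $\exp(\Theta(\sqrt N))$ at the critical force and $N^{1/\kappa+o(1)}$ at any other force, where $\kappa$ is determined by the moments of the partition function. For log-convex loop weights the mixing time is $N^{\max(1,1/\kappa)+o(1)}$, and so is the unzipping time above the critical force. In particular, unzipping is polynomially slower than ballistic exactly between the quenched and the annealed critical forces.

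## 1. Introduction

### 1.1. Pulling apart two random strands

When the strands of a DNA molecule are pulled apart, a *fork* separates the unzipped end from the closed part. The closed part still contains *bubbles*, or loops, of open base pairs. Above a critical force the whole molecule opens. For a homogeneous sequence, the unzipped length diverges like $1/\delta$ as the distance $\delta$ to this point vanishes.

Lubensky and Nelson [LN00, LN02] argued that a random sequence changes the picture in two ways.

- The unzipped length diverges like $1/\delta^2$, by a succession of jumps.
- The fork moves like a particle in a random force field. It is logarithmically slow at the critical force and sub-ballistic in a range of larger forces.

Their derivation takes the free energy of the fork to be a Brownian motion with drift. It also treats the fork as the only dynamical variable. The second step is the more delicate one: the position of the fork is not a Markov process, and the bubbles have their own dynamics. We prove the predictions without either assumption.

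### 1.2. The model

The loop weights are
$$K(n)=n^{-(1+\alpha)}\,\mathcal L(n)>0,\qquad \sum_{n\ge1}K(n)\le 1, \tag{1.1}$$
with $\alpha\ge0$ and $\mathcal L$ slowly varying. The binding energies $(\omega_x)_{x\ge1}$ are IID and non-constant, with law $\mathbb P$, and $\mathbb E e^{t|\omega_1|}<\infty$ for all $t$. They need not be centered. Set $Z_{a,a}=1$ and, for $a<b$,
$$Z_{a,b}=\sum_{k\ge 1}\ \sum_{a=t_0<\dots<t_k=b}\ \prod_{i=1}^kK(t_i-t_{i-1})e^{\omega_{t_i}}. \tag{1.2}$$
Let $\mathbf P_{a,b}$ be the corresponding law of the set $\{t_1,\dots,t_k\}$. Write $X_{a,b}=\log Z_{a,b}$ and $X_n=X_{0,n}$.

A configuration of the pulled chain is the set $\tau=\{t_1<\dots<t_k\}\subset\{1,\dots,N\}$ of *closed* sites. The site $t_0=0$ is always closed. The fork is at $L=t_k$, and the unzipped length is $U=N-L$. As in [LN02], each unzipped pair gains a free energy $g>0$. This is an increasing function of the force, and we simply call it the force. The equilibrium measure is
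$$\pi(\tau)\ \propto\ e^{gU}\prod_{i=1}^kK(t_i-t_{i-1})e^{\omega_{t_i}}. \tag{1.3}$$
Thus $\pi(\cdot\mid L=m)=\mathbf P_{0,m}$, and $p(m):=\pi(L=m)$ is proportional to $Z_{0,m}e^{-gm}$.

In the *heat-bath dynamics*, each site $x$ is resampled at rate one from its conditional law under $\pi$. Let $a<x<b$ be the nearest closed sites. The odds of closing $x$ are
$$e^{\omega_x}\frac{K(x-a)K(b-x)}{K(b-a)},\qquad\text{or}\qquad e^{\omega_x}K(x-a)e^{-g(x-a)}\ \text{ if there is no such } b. \tag{1.4}$$
The Dirichlet form is $\mathcal E(f)=\sum_x\pi[\mathrm{Var}_xf]$, where $\mathrm{Var}_x$ is the variance given all sites other than $x$. We study three times:

- the relaxation time $t_{\rm rel}=\sup_f\mathrm{Var}_\pi(f)/\mathcal E(f)$;
- the total variation mixing time $t_{\rm mix}$, with threshold $1/4$ and the worst initial state;
- the unzipping time $T_N$, which is the hitting time of $\tau=\emptyset$ from $\tau=\{1,\dots,N\}$.

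### 1.3. Free energy, critical force and moments

The free energy at zero force, $F=\lim X_n/n$, exists almost surely and in $L^1$, and is deterministic. We assume throughout that $F>0$, so the chain is in its localized phase. The pulled chain has free energy $\max(F,g)$ [GT07], so the critical force is $g=F$.

We also need the function
$$\Lambda(s)=\lim_{n\to\infty}\frac1n\log\mathbb E\,Z_{0,n}^s,\qquad s\in\mathbb R. \tag{1.5}$$
Two of its values are familiar. The number $F_{\rm a}=\Lambda(1)$ is the annealed free energy, hence the annealed critical force. The number $\mu=-\Lambda(-1)$ governs the longest bubble at zero force [AZ96, GT06].

For $g\ne F$, the symbol $\pm$ always denotes the sign of $g-F$. Set
$$\psi(s)=\Lambda(\pm s)\mp gs,\qquad \kappa=\sup\{s>0:\psi(s)<0\},\qquad 1/\infty=0. \tag{1.6}$$

### 1.4. Discussion of earlier work

For the pulled disordered chain, Giacomin and Toninelli [GT07] computed the free energy, showed that the transition is of first order, and studied re-entrance. The free energy does not determine $U$, which is a boundary quantity. We know of no previous proof of the exponent $2$ for a model with bubbles.

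The localized phase at zero force is well understood [BdH99, GT06, GZ25, GLZ26]. We use three tools from [GT06]:

- the estimate for cutting the chain at a site;
- the lower bound on the variance of $X_n$, which goes back to [AW90];
- the coupling of two independent copies at a common closed site, which has an antecedent in [BdH99].

We prove the versions that we need. The central limit theorem for $X_n$, which we recover along the way, is due to [AZ96, GT06].

Rigorous results on pinning dynamics, starting with [CMT08], concern the corner-flip dynamics of homogeneous chains. We know of none for disordered chains. Without bubbles, the fork is a random walk in a random environment. Then $\kappa$ is the exponent of Kesten, Kozlov and Spitzer [KKS75], the critical case is Sinai's [Si82], and the mixing time was found by Gantert and Kochler [GK13]. Censoring was applied to exclusion processes in such environments in [Sc19, LY24].

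Our dynamical proofs use canonical paths [JS89], decomposition of the state space [JSTV04], the martingale method [LY93] and censoring [PW13]. The main new estimate is a Poincaré inequality for the closed part, Proposition 2.3. It covers configurations with arbitrarily long bubbles.

## 2. Main results

### 2.1. The unzipped length near the critical force

We first record the properties of $\Lambda$ and $\kappa$.

**Proposition 2.1.** *The function $\Lambda$ is well defined, finite and convex. The limit $\sigma^2=\lim\mathrm{Var}(X_n)/n$ exists in $(0,\infty)$, and*
$$\Lambda(s)=Fs+\tfrac12\sigma^2s^2+o(s^2)\qquad(s\to0).$$
*Moreover $0<\mu<F<F_{\rm a}$. For $g\ne F$ we have $\kappa>0$, and*
$$\kappa<1\iff\mu<g<F_{\rm a},\qquad\qquad \kappa\sim\frac{2|g-F|}{\sigma^2}\quad(g\to F).$$

Let $W$ be a standard Brownian motion. For $u>0$, let $\mathcal T(u)$ be the maximizer of $W_t-ut$ on $[0,\infty)$.

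**Theorem 2.2.**

1. *Let $g=F-\delta$, where $\delta=\delta_N\downarrow0$ and $N\delta^2\to\infty$. Then*
$$\mathbb E\,\pi[U]\sim\frac{\sigma^2}{2\delta^2}.$$
*Furthermore $\delta^2\pi[U]/\sigma^2\to\mathcal T(1)$ in law, and $\delta^2\pi\big[|U-\pi[U]|\big]\to0$ in probability. For finitely many forces $F-u_i\delta$ acting on the same sequence, the joint limit is $(\mathcal T(u_i))_i$.*
2. *If $g=F-u\sigma/\sqrt N$ with $u\in\mathbb R$, then $\pi[U]/N$ converges in law to the maximizer of $W_t-ut$ on $[0,1]$. At $g=F$ the limit is the arcsine law.*

The process $\mathcal T$ is the staircase predicted in [LN02] for a single molecule.

### 2.2. The relaxation time

Without a fork, the disorder causes no polynomial slowdown.

**Proposition 2.3.** *Almost surely, the heat-bath dynamics of $\mathbf P_{0,m}$ has relaxation time at most $N^{o(1)}$, uniformly in $m\le N$.*

With a fork it does.

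**Theorem 2.4.**

1. *If $g\ne F$, then $\log t_{\rm rel}/\log N\to1/\kappa$ almost surely.*
2. *If $g=F$, then $\log t_{\rm rel}/(\sigma\sqrt N)$ and $\log t_{\rm mix}/(\sigma\sqrt N)$ converge in law to*
$$\max_{0\le s\le t\le s'\le1}\big[\min(W_s,W_{s'})-W_t\big].$$

**Remark 2.5.** A Brownian potential would give $\kappa=2|g-F|/\sigma^2$ at every force. This is correct to leading order at the transition, but not in general. The proof of Proposition 2.1 shows that $\Lambda(-s)\le-\mu$ for $s\ge1$. Hence $\kappa\ge\mu/g$ for $g<\mu$, which diverges as $g\downarrow0$.

### 2.3. The mixing time and the unzipping time

We call $K$ log-convex if $K(n)^2\le K(n-1)K(n+1)$ for $n\ge2$. The two standard choices are log-convex: $K(n)=cn^{-(1+\alpha)}$, and the law of half the return time of the simple random walk.

**Theorem 2.6.** *Let $K$ be log-convex.*

1. *If $g\ne F$, then $\log t_{\rm mix}/\log N\to\max(1,1/\kappa)$ almost surely.*
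2. *If $g>F$, then for almost every $\omega$, $\log T_N/\log N\to\max(1,1/\kappa)$ in probability.*
3. *If $g=F$, then $\log T_N/(\sigma\sqrt N)\to\max_{t\le1}|W_t|$ in law, averaging over both the disorder and the dynamics.*

Thus, off criticality, the mixing exponent exceeds one exactly when $\mu<g<F_{\rm a}$.

**Remark 2.7.** Without log-convexity we do not determine the mixing exponent. The proofs then place all limit points of $\log t_{\rm mix}/\log N$ in $[\max(1,1/\kappa),\,1+1/\kappa]$.

### 2.4. Notation

The constants $c,C$ may depend on $K$, on the law of $\omega_1$ and, from Section 5 on, on $g$. Exponents denoted by $A$ depend only on $\alpha$. All of these may change from line to line. We put $q=\alpha+2$ and $M=\max_{x\le N}|\omega_x|$. By Borel–Cantelli, $M=o(\log N)$ almost surely. A quantity is *negligible* if it is $O(N^{-k})$ for every $k$, uniformly in the sites and boundary conditions involved. Distances between laws are in total variation.

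A *window* is given by integers $0\le a\le u<v\le N$. The site $a$ is closed, the sites of $(a,u]$ are open, and the sites of $(u,v]$ vary. Its size is $n=v-a$. The window is *pinned* if there is a first closed site $b>v$, and *free* if all sites after $v$ are open. Its measure $\rho$ is the corresponding conditional law of $\pi$.

We use two standard facts about a reversible chain with equilibrium $\rho$ and total jump rate at most $N$ (see [LP17]). First, the distance to equilibrium $d(t)$, from the worst initial state, satisfies
$$\tfrac12e^{-t/t_{\rm rel}}\le d(t)\le\rho_{\min}^{-1}e^{-t/t_{\rm rel}}. \tag{2.1}$$
For a window of size $n$, we have $\log(1/\rho_{\min})\le Cn(1+M+\log n)$. Second, counting entrances shows that the stationary chain satisfies
$$P(\text{a set }\mathcal A\text{ is visited during }[0,t])\le(1+Nt)\rho(\mathcal A). \tag{2.2}$$

## 3. Moments and traps

*Proof of Proposition 2.1.* For $n\ge2$ let $R_n=\log(1+Cn^qe^{-\omega_n})$, with $C$ as in (A.3). Iterating (A.3) gives
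$$\sum_{j\le k}X^{(j)}\le X_{kn}\le\sum_{j\le k}\big(X^{(j)}+R^{(j)}\big), \tag{3.1}$$
where the pairs $(X^{(j)},R^{(j)})$ are IID copies of $(X_n,R_n)$.

The variable $X_n-\omega_n$ is independent of $\omega_n$, and $0\le R_n\le C\log n+|\omega_n|$. So adding $R_n$ to $X_n$, or subtracting it, changes $\log\mathbb Ee^{sX_n}$ by $O(|s|\log n)$, uniformly for bounded $s$. The limit (1.5) exists by Fekete's lemma and is convex. Letting $k\to\infty$ in (3.1) shows that it is finite and that
$$\log\mathbb Ee^{sX_n}=n\Lambda(s)+O(|s|\log n),\qquad \mathbb EX_n=nF+O(\log n). \tag{3.2}$$

The variable $X_n$ is $1$-Lipschitz in each $\omega_x$. Its $x$-th martingale difference is therefore bounded by $|\omega_x|+\mathbb E|\omega_1|$, whence
$$\mathbb Ee^{s(X_n-\mathbb EX_n)}\le e^{Cns^2},\qquad|s|\le1. \tag{3.3}$$
For $|s|\sqrt n\le1$, Taylor's formula, (3.2) and (3.3) yield
$$\varphi(s):=\frac{2(\Lambda(s)-Fs)}{s^2}=\frac{\mathrm{Var}X_n}n+O\Big(|s|\sqrt n+\frac{\log n}{n|s|}\Big).$$
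Take $n=\lfloor|s|^{-3/2}\rfloor$. Then $|\varphi(s)-\varphi(s')|\le C|s|^{1/4}$ whenever $|s|/2\le|s'|\le|s|$. Summing over dyadic scales shows that $\varphi(s)$ has a finite limit $\sigma^2$ as $s\to0$. Taking $s=n^{-2/3}$ shows that $\mathrm{Var}X_n/n\to\sigma^2$.

To see that $\sigma>0$, let $G_x(t)=\mathbb E[X_n\mid\omega_x=t]$. Then $G_x'(t)=\mathbb E[\mathbf P_{0,n}(x\in\tau)\mid\omega_x=t]$. The logarithmic derivative of $\mathbf P_{0,n}(x\in\tau)$ in $\omega_x$ lies in $[0,1]$, so $e^{-|t|}\le G_x'(t)/G_x'(0)\le e^{|t|}$. Since $\omega_x$ is non-constant,
$$\mathrm{Var}X_n\ge\sum_x\mathrm{Var}\,G_x(\omega_x)\ge c\sum_x\big(\mathbb E\,\mathbf P_{0,n}(x\in\tau)\big)^2\ge\frac cn\big(\mathbb E\,\mathbf E_{0,n}|\tau|\big)^2.$$
Choose $t>0$ with $\mathbb Ee^{\omega_1-t}\le1$. After subtracting $t$ from every energy, the partition function has mean at most one. Jensen's inequality then gives $\mathbb EX_n-t\,\mathbb E\,\mathbf E_{0,n}|\tau|\le0$. As $F>0$, it follows that $\sigma>0$.

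The convex function $\Lambda(s)-Fs$ is now positive for $s\ne0$, so $\mu<F<F_{\rm a}$. Since $Z_{0,n}\ge K(n)e^{\omega_n}$, we have $\Lambda\le0$ on $(-\infty,0]$. By convexity, $\Lambda$ is non-decreasing there. It is negative just to the left of $0$, so $\mu>0$.

Finally, $\psi$ is convex, with $\psi(s)=-|g-F|s+\sigma^2s^2/2+o(s^2)$, and the error term does not depend on $|g-F|$. Hence $\psi<0$ on $(0,\kappa)$ and $\psi>0$ on $(\kappa,\infty)$, and the asymptotics of $\kappa$ follow. Also $\kappa<1$ if and only if $\psi(1)>0$. This value is $F_{\rm a}-g$ for $g>F$, and $g-\mu$ for $g<F$. ∎

By (3.2), the Laplace transform of $(X_n-nF)/\sqrt n$ converges to $e^{\sigma^2t^2/2}$. Together with (3.3), this gives
$$\frac{X_n-nF}{\sqrt n}\to\mathcal N(0,\sigma^2)\ \text{ in law},\qquad\|X_n-nF\|_4\le C\sqrt n. \tag{3.4}$$

Fix $g\ne F$ and put
$$Y_{a,b}=\pm\big(X_{a,b}-g(b-a)\big),\qquad D=\max_{0\le a\le b\le N}Y_{a,b}\ge0.$$
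A stretch with large $Y_{a,b}$ is a *trap*: it is strongly bound if $g>F$, and weakly bound if $g<F$. Let $\varepsilon=\frac12\min(F,|g-F|)$ and $r=\lceil(\log N)^2\rceil$. By (3.2), (3.3) and Borel–Cantelli, almost surely for large $N$,
$$X_{a,b}\ge\tfrac F2(b-a)\quad\text{and}\quad Y_{a,b}\le-\varepsilon(b-a)\qquad\text{for all }0\le a<b\le N\text{ with }b-a\ge r. \tag{3.5}$$

**Lemma 3.1.** *The following hold almost surely.*

1. *For $0<s<\kappa$, $\ \sum_{0\le a\le b\le N}e^{sY_{a,b}}\le N^{1+o(1)}$. In particular $D\le(1/\kappa+o(1))\log N$.*
2. *If $\kappa<\infty$, there are $a<b$ in $[N/3,2N/3]$ with $b-a<r$ and $Y_{a,b}\ge(1/\kappa-o(1))\log N$.*

*Proof.* (1) By (3.2) and $\psi(s)<0$, the sum has mean at most $CN$. It increases with $N$, so Markov's inequality along $N=2^k$ suffices.

(2) This is the usual tilting argument for the maximum of a random walk. Fix $s>\kappa$ and let $Y'=Y_{0,n}-R_n$. For large $n$ we have $\mathbb EY'<0$ and $\log\mathbb Ee^{sY'}=n\psi(s)+O(\log n)>0$. Fix such an $n$, and choose $t\in(0,s)$ with $\mathbb Ee^{tY'}=1$. Under the tilt by $e^{tY'}$, the variable $Y'$ has a mean $\bar y>0$.

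By (3.1), $Y_{0,kn}$ dominates a sum of $k$ independent copies of $Y'$. The law of large numbers under the tilt gives, for $\eta\in(0,1)$ and large $k$,
$$\mathbb P\big(Y_{0,kn}\ge(1-\eta)\bar yk\big)\ge\tfrac12e^{-(1+\eta)t\bar yk}.$$
With $k=\lfloor(1-\eta)\log N/((1+\eta)t\bar y)\rfloor$, this is at least $N^{\eta-1}/2$. The middle third of the chain contains order $N/\log N$ disjoint stretches of length $kn<r$. By independence and Borel–Cantelli, one of them realizes the event for all large $N$. Let $\eta\downarrow0$ and $s\downarrow\kappa$. ∎

## 4. The unzipped length

*Proof of Theorem 2.2.* Put $V(j)=X_N-X_{N-j}-jF$ and $\delta=F-g$. Then
$$\pi(U=j)\ \propto\ e^{-V(j)-\delta j},\qquad V(0)=0. \tag{4.1}$$
By (A.3), for $i<j$ the increment $V(j)-V(i)$ equals $X_{N-j,N-i}-(j-i)F$, up to an error at most $C\log(j-i+1)+|\omega_{N-j}|$. There is no error if $j=N$.

The main terms for disjoint intervals are independent. So (3.4) gives convergence of finite-dimensional distributions, as well as $\|V(j)-V(i)\|_4\le C\sqrt{j-i}$. By Kolmogorov's criterion, whenever $n\to\infty$ and $Tn\le N$,
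$$\Big(\frac{V(\lfloor nt\rfloor)}{\sigma\sqrt n}\Big)_{t\le T}\to(W_t)_{t\le T}\quad\text{in law, in the uniform topology.} \tag{4.2}$$
Dyadic chaining also gives $\|\max_{j\le J}|V(j)|\|_4\le C\sqrt J$, uniformly in $N$.

Let $0<\delta\le1$ and $J\ge\delta^{-2}$. Comparing with the term $j=0$ in (4.1), we get
$$\mathbb E\,\pi(J\le U<2J)\le\mathbb P\Big(\max_{j\le2J}|V(j)|>\frac{\delta J}2\Big)+2Je^{-\delta J/2}\le C(\delta^2J)^{-2}.$$
Summing over dyadic $J$ gives
$$\mathbb E\,\pi(\delta^2U\ge t)\le Ct^{-2},\qquad t\ge1. \tag{4.3}$$

Write $j=\sigma^2\delta^{-2}t$. By (4.2), symmetry of $W$ and Skorokhod's representation, the weights in (4.1) are $\exp\{\sigma^2\delta^{-1}(W_t-t+o(1))\}$, uniformly for $t\le T$. There are only $O(\delta^{-2})$ such sites. So the measure restricted to $t\le T$ concentrates at the almost surely unique maximizer.

Estimate (4.3) allows us to let $T\to\infty$, and gives uniform integrability of $\delta^2U$. Since $V$ does not depend on the force, the convergence holds jointly for several forces. Differentiating $E\max_t(W_t-ut)=1/(2u)$ gives $E\,\mathcal T(1)=1/2$. This proves (1). The same argument with $n=N$ and $T=1$ proves (2). ∎

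## 5. A Poincaré inequality for the closed part

Fix a small $\eta>0$ and set $\ell=\lceil N^\eta\rceil$. We work with an environment satisfying (3.5) and $M=o(\log N)$. In this section only the first inequality in (3.5) is used. Write $x^+$ for the first closed site after $x$.

**Lemma 5.1.** *Let $0\le a<b,b'\le N$.*

1. *Under $\mathbf P_{a,b}$, the probability of a loop longer than $r$ is negligible.*
2. *If $a\le x$ and $b,b'\ge x+\ell/2$, the laws of $\tau\cap(a,x^+]$ under $\mathbf P_{a,b}$ and $\mathbf P_{a,b'}$ are at negligible distance.*

*Proof of Proposition 2.3.* Let $\mathcal F_a=\sigma(\tau\cap[1,a])$, and regard $0$ as an element of $\tau$. Revealing the closed sites one at a time gives the martingale decomposition, under $\mathbf P_{0,m}$,
$$\mathrm{Var}f=\sum_{a<m}\mathbf E\Big[\mathbf 1_{a\in\tau}\,\mathrm{Var}\big(\mathbf E[f\mid\mathcal F_a,a^+]\,\big|\,\mathcal F_a\big)\Big]. \tag{5.1}$$
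Given $\mathcal F_a$ and $a\in\tau$, the rest of the configuration has law $\mathbf P_{a,m}$. Let $v=\min(a+\ell,m-1)$ and $\mathcal G=\sigma(\tau\cap(v,m])$. We claim that, under $\mathbf P_{a,m}$,
$$\mathrm{Var}\big(\mathbf E[f\mid a^+]\big)\le2\,\mathbf E\,\mathrm{Var}(f\mid\mathcal G)+2\theta\,\mathrm{Var}f,\qquad\theta\text{ negligible}. \tag{5.2}$$

If $v=m-1$, then $\mathcal G$ is trivial and the claim is clear. Otherwise, condition on $\mathcal G$ and let $b=v^+$. The last closed site $y\in[a,v]$ has weight $Z_{a,y}K(b-y)$. By (A.1), this is at most $C/Z_{y,v}$ times the weight of $y=v$. So the event $y<a+\ell/2$ is negligible, however far $b$ is.

Given $y$, the law on $(a,y]$ is $\mathbf P_{a,y}$. By Lemma 5.1(2), any two conditional laws of $a^+$ given $\mathcal G$ are therefore within a negligible distance $\theta$.

Consequently the self-adjoint operator $\phi\mapsto\mathbf E[\mathbf E[\phi\mid\mathcal G]\mid a^+]$, acting on functions of $a^+$, contracts oscillations by the factor $\theta$. Its eigenvalues on mean-zero functions are at most $\theta$, so $\mathrm{Var}\,\mathbf E[\phi\mid\mathcal G]\le\theta\,\mathrm{Var}\,\phi$. By duality, $\mathrm{Var}\,\mathbf E[h\mid a^+]\le\theta\,\mathrm{Var}\,h$ for every $\mathcal G$-measurable $h$. Splitting $f$ into $f-\mathbf E[f\mid\mathcal G]$ and $\mathbf E[f\mid\mathcal G]$ proves (5.2).

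Given $\mathcal G$, the interval $(a,v]$ is a pinned window of size at most $\ell$. By Lemma A.2,
$$\mathbf E\,\mathrm{Var}(f\mid\mathcal G)\le C\ell^Ae^M\sum_{x\in(a,v]}\mathbf E\,\mathrm{Var}_xf.$$
Insert this and (5.2) into (5.1). Each $x$ is counted at most $\ell$ times, so
$$\mathrm{Var}f\le C\ell^{A+1}e^M\sum_x\mathbf E\,\mathrm{Var}_xf+2\theta N\,\mathrm{Var}f.$$
The last term is absorbed for large $N$, and $\eta$ is arbitrary. ∎

*Proof of Lemma 5.1.* (1) The loop $(i,j)$ has probability at most $e^M/Z_{i,j}$. Use (3.5) and sum over $i,j$.

(2) Take independent samples $\tau,\tau'$ from the two measures, and reveal them site by site from the left. Suppose that we have reached $y\in(x,x+\ell/2]$, and that the last closed site $i<y$ of $\tau$ satisfies $y-i\le r$. The alternative "$y$ closed" has weight $K(y-i)e^{\omega_y}Z_{y,b}$. By (A.2), the other alternative has weight
$$\sum_{y'>y}K(y'-i)e^{\omega_{y'}}Z_{y',b}\le Cr^qK(y-i)Z_{y,b}.$$
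So $y$ is closed with conditional probability at least $cr^{-q}e^{-M}=N^{-o(1)}$. The same holds for $\tau'$.

Hence the probability that all loops have length at most $r$, and that there is no common closed site in $(x,x+\ell/2]$, is at most $(1-N^{-o(1)})^{\lfloor\ell/2\rfloor}$. By (1), a common site exists outside a negligible event.

When one exists, exchange the parts of $\tau$ and $\tau'$ to the left of the last such site. This involution preserves the product weight and exchanges the two variables in the statement. ∎

## 6. On the relaxation time

We treat free windows, since Section 7 needs them too. The whole chain is the case $a=u=0$, $v=N$.

Let $I$ be an interval of $(u,v]$, or of $[u,v]$ if $a=u$. Let $\rho_I=\rho(\cdot\mid L\in I)$. Let $\mathcal E_I$ be the Dirichlet form of the dynamics in which moves leaving $\{L\in I\}$ are suppressed. In this section $p$ is the law of $L$ under $\rho_I$. We also write
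$$\rho_m=\rho(\cdot\mid L=m),\qquad f_m=\rho_m[f],\qquad\check p(z)=\min(p(z),p(z+1)).$$

For $m\le m'$ in $I$, concatenation of configurations and (A.3) give
$$1\le\frac{p(m')/p(m)}{Z_{m,m'}e^{-g(m'-m)}}\le C(m'-m+1)^qe^M, \tag{6.1}$$
where the upper bound is claimed only for $a=u$. Define the *barrier*
$$B=\max_{m\le z\le m'\text{ in }I}\log\frac{\min(p(m),p(m'))}{p(z)}.$$

**Lemma 6.1.** *Let $\Gamma\ge1$ bound the relaxation times of the measures $\rho_m$, $m\in I$. Then*
$$\sum_mp(m)\mathrm{Var}_{\rho_m}f+\sum_z\check p(z)(f_{z+1}-f_z)^2\le Ce^M\Gamma\,\mathcal E_I(f). \tag{6.2}$$
*Moreover, the relaxation time of $\rho_I$ is at most $Cn^Ae^{2M}e^B$.*

**Lemma 6.2.** *For the whole chain and $1\le z\le N$, the equilibrium flux $Q_z$ from $\{L<z\}$ to $\{L\ge z\}$ is at most $Ce^{2M}p(z)$. Moreover $t_{\rm rel}\ge ce^{-2M}e^B$.*

*Proof of Theorem 2.4.* (2) The two lemmas and (2.1) show that $\log t_{\rm rel}$ and $\log t_{\rm mix}$ are both $B+O(\log N)$. For $g=F$ we have $\log p(N-j)=\text{const}-V(j)$. Now apply (4.2).

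(1) *Lower bound.* We always have $t_{\rm rel}\ge1$, by testing a function of one site. So assume $\kappa<\infty$, and take the trap $(a,b)$ of Lemma 3.1(2). We use (6.1) and (3.5).

- If $g>F$, then $p(b)/p(a)\ge e^{Y_{a,b}}$ and $p(0)\ge p(b)$.
- If $g<F$, then $p(a)/p(b)\ge N^{-o(1)}e^{Y_{a,b}}$ and $p(N)\ge p(a)$.

In both cases $B\ge(1/\kappa-o(1))\log N$, and Lemma 6.2 applies.

*Upper bound.* Write $\Delta_z=f_{z+1}-f_z$. If $g>F$, the Cauchy–Schwarz inequality with weights $(m-z)^{-2}$ gives
$$\mathrm{Var}_p(f_\cdot)\le\sum_mp(m)(f_m-f_0)^2\le2\sum_z\Delta_z^2\sum_{m>z}(m-z)^2p(m).$$
Apply the upper bound in (6.1), starting from $z$ and from $z+1$. Bound $Y$ by $D$ on stretches shorter than $r$, and by (3.5) on the others. The inner sum is then at most $Cr^{q+3}e^Me^D\check p(z)$.

If $g<F$, compare with $f_N$ instead of $f_0$. The inner sum becomes $\sum_{m\le z}(z+1-m)^2p(m)$. It satisfies the same estimate, by the lower bound in (6.1).

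Now $\mathrm{Var}_\pi f=\sum_mp(m)\mathrm{Var}_{\rho_m}f+\mathrm{Var}_p(f_\cdot)$. By Proposition 2.3, we may take $\Gamma=N^{o(1)}$ in (6.2). Therefore $t_{\rm rel}\le N^{o(1)}e^D$, and Lemma 3.1(1) concludes the proof. ∎

*Proof of Lemma 6.1.* Moves to the left of the fork have the same rates for $\rho_m$ and for $\rho_I$. So the first sum in (6.2) is at most $\Gamma\mathcal E_I(f)$.

Under $\rho_{z+1}$, the site $z$ is closed with probability at least $ce^{-M}$, by (1.4) and (A.1). Given this event, the configuration is distributed as $\tau\cup\{z+1\}$ with $\tau\sim\rho_z$. Hence
$$(f_{z+1}-f_z)^2\le2\rho_z\big[(f(\tau\cup\{z+1\})-f(\tau))^2\big]+Ce^M\mathrm{Var}_{\rho_{z+1}}f.$$
The move $\tau\to\tau\cup\{z+1\}$ has rate at least $ce^{-M}$. Multiplying by $\check p(z)$ and summing gives (6.2).

Next, by Cauchy–Schwarz,
$$\mathrm{Var}_p(f_\cdot)=\sum_{m<m'}p(m)p(m')(f_{m'}-f_m)^2\le n\sum_zp(L\le z)\,p(L>z)\,(f_{z+1}-f_z)^2.$$
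By the definition of $B$, we have $p(L\le z)\,p(L>z)\le(n+1)e^B\check p(z)$. Finally, each $\rho_m$ is a pinned window measure or a point mass. So Lemma A.2 allows $\Gamma=Cn^Ae^M$. ∎

*Proof of Lemma 6.2.* A move contributing to $Q_z$ closes a site $y\ge z$ while the fork is at some $m<z$. Its rate is at most $e^MK(y-m)e^{-g(y-m)}$. Now $K(y-m)\le CK(z-m)$, and
$$\sum_{m<z}Z_{0,m}K(z-m)=Z_{0,z}e^{-\omega_z}.$$
Therefore $Q_z\le Ce^{2M}p(z)\sum_{y\ge z}e^{-g(y-z)}$.

The indicator of $\{L\ge z\}$ has Dirichlet form $Q_z$. Its variance is at least $\frac12\min(p(m),p(m'))$ for any $m<z\le m'$. This proves the second claim when $B>0$. When $B=0$, use $t_{\rm rel}\ge1$. ∎

## 7. On the mixing time and the unzipping time

We couple trajectories by using the same clocks, and the same uniform variable at each update. For $g\ne F$ we assume (3.5), with $\eta$ and $\ell$ as in Section 5.

### 7.1. Lower bound on the mixing time

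This subsection does not use log-convexity. By (2.1) and Theorem 2.4, $t_{\rm mix}\ge N^{1/\kappa-o(1)}$. It remains to prove that $t_{\rm mix}\ge N^{1-o(1)}$.

If $g<F$, start from $\emptyset$. The fork advances by $j$ at rate at most $e^{M-gj}$, so its mean position at time $t$ is at most $Cte^M$. On the other hand, $\pi(L<N/2)$ is negligible by (6.1) and (3.5). This gives the bound.

If $g>F$, then $\pi(L\ge N/2)$ is negligible. Start from a sample of $\mathbf P_{0,N}$, and couple with the stationary dynamics in which site $N$ is frozen. By Lemma 5.1(1) and (2.2), outside a negligible event the frozen chain has no loop longer than $r$ up to time $N$. Stop both chains if such a loop appears.

Let $y_t$ be the leftmost site at which the chains have differed by time $t$, or $N$ if there is none. A site $x<y_t-r$ has the same nearest closed sites in both chains, so its update creates no disagreement. Thus $y_t$ decreases at rate at most $r$, by steps at most $r$. The mean of $N-y_t$ is therefore at most $r^2t$. With probability tending to one,
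$$L_t\ge N/2\qquad\text{for all }t\le N/r^3. \tag{7.1}$$
Hence $t_{\rm mix}\ge N/r^3$.

### 7.2. Upper bound on the mixing time

From now on $K$ is log-convex. Then $K$ is non-increasing, and $K(i)/K(i+j)$ is at least one and non-increasing in $i$. The odds (1.4) therefore increase when other sites are closed, and the coupling preserves inclusion.

We use the censoring inequality of Peres and Winkler [PW13, Theorem 1.1] in the following form. *In a monotone heat-bath dynamics started from the maximal (minimal) configuration, omitting updates according to a deterministic schedule makes the law at every time stochastically larger (smaller).*

By the coupling, $d(t)$ is at most the difference between the expected values of $|\tau_t|$ for the two extremal starts. It thus suffices to give, for each extremal start, a schedule that leads to within negligible distance of $\pi$.

Choose $0=x_0<\dots<x_k=N$ with spacings in $[\ell,2\ell]$. For $1\le j<k$ put
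$$J_j=(x_{j-1},x_{j+1}],\qquad D_j=\max_{x_{j-1}\le a\le b\le x_{j+1}}Y_{a,b},\qquad t_j=N^{A'\eta}e^{D_j},$$
where $A'$ is large and depends only on $\alpha$. *Stage $j$* consists of updating only $J_j$ for a time $t_j$.

For $s\le1$ with $s<\kappa$, Lemma 3.1(1) gives
$$\sum_jt_j\le N^{A'\eta}\Big(\sum_je^{sD_j}\Big)^{1/s}\le N^{A'\eta+1/s+o(1)}. \tag{7.2}$$
Letting $\eta\downarrow0$ and $s\uparrow\min(1,\kappa)$ yields the required exponent. So we only need schedules that use each stage at most once.

Let $u=x_{j-1}$, and suppose that the last closed site $a\le u$ satisfies $a\ge u-r$. We claim that stage $j$ brings the window, from any admissible state, to within negligible distance of its equilibrium in each of these cases:

- **(a)** the window is pinned;
- **(b)** it is free and $a=u$;
- **(c)** it is free, $g<F$, and we take $I=J_j$, so that emptying the window is forbidden.

Indeed, the size of the window is at most $5\ell$. Case (a) follows from Lemma A.2 and (2.1). In cases (b) and (c), (6.1) gives $e^B\le C\ell^qe^Me^{D_j}$, so Lemma 6.1 and (2.1) apply.

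**The case $g>F$.** In a free window with $a=u$, the equilibrium probability that $L>u+\ell$ is negligible, by (3.5).

From the maximal configuration, run the stages $k-1,k-2,\dots,1$. Outside a negligible event, each is of type (b), and stage $j$ ends with $L\le x_j$. The final law is within negligible distance of $\pi(\cdot\mid L\le x_2)$, and hence of $\pi$. From the minimal configuration, stage $1$ alone suffices.

**The case $g<F$, minimal start.** Write $\pi_v=\pi(\cdot\mid L\le v)$. By (6.1) and (3.5), up to a negligible error $\pi_v$ is a mixture of the laws $\mathbf P_{0,b}$ with $b\ge v-\ell/2$.

Run the stages $1,\dots,k-1$. We show by induction that the law after stage $j$ is $\pi_{x_{j+1}}$, up to a negligible error. Stage $1$ is of type (b). For $j\ge2$ we may suppose that stage $j$ starts exactly from $\pi_{x_j}$, since errors add over at most $N$ stages.

Condition on $\tau\cap[1,u]$. By Lemma 5.1(1), we may assume $a\ge u-r$. The window starts from $\rho(\cdot\mid L\le x_j)$. Changing the first loop from $a$ to $u$ costs a factor at most $C\ell^q$, so
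$$\frac{\rho(\text{window empty})}{\rho(L\le x_j)}\le C\ell^qe^{gr}e^{Y_{u,x_j}}\le C\ell^qe^{gr-\varepsilon\ell},$$
which is negligible. The time $t_j$ is polynomially bounded in $N$. By (2.2), outside a negligible event the window is never empty during the stage. Thus (c) applies, and the window ends within negligible distance of $\rho$.

The resulting law has the marginal of $\pi_{x_j}$ on $[1,u]$. Up to a negligible error, its conditional law on the remaining sites is that of $\pi_{x_{j+1}}$. By Lemma 5.1(2), the marginals of $\pi_{x_j}$ and $\pi_{x_{j+1}}$ on $[1,u]$ are at negligible distance. This completes the induction.

**The case $g<F$, maximal start.** Use the same schedule. For $j\le k-2$, the window is pinned at the untouched site $x_{j+1}+1$. The preceding induction, with (a) in place of (c), shows that after stage $j$ the law on $[1,x_{j+1}+1]$ is $\mathbf P_{0,x_{j+1}+1}$, up to a negligible error.

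In the last stage the window is free. The configuration contains the one obtained from the minimal start, so the window is again never empty outside a negligible event. Case (c) and Lemma 5.1(2) give the final law $\pi$, up to a negligible error.

This proves Theorem 2.6(1). ∎

### 7.3. The unzipping time

*Proof of Theorem 2.6(2) and (3).* Let $1\le z\le m$. Started from $\pi(\cdot\mid L\ge z)$, the chain leaves $\{L\ge z\}$ by time $t$ with probability at most $tQ_z/\pi(L\ge z)$. By monotonicity and Lemma 6.2,
$$P(T_N\le t)\le Cte^{2M}\,p(z)/p(m). \tag{7.3}$$

(2) Apply (7.3) to the trap of Lemma 3.1(2), and combine (7.1) with monotonicity. This gives the lower bound.

For the upper bound, note that $\pi(\emptyset)^{-1}\le\sum_{m\ge0}e^{Y_{0,m}}$, which is almost surely finite. So there is $k=k(\omega)$ such that, from any state, the chain is at $\emptyset$ at time $kt_{\rm mix}$ with probability bounded below uniformly in $N$. Hence $T_N=O(t_{\rm mix})$ in probability.

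(3) Let $H=\max_{z\le m}\log(p(m)/p(z))$. Requiring $z\ge1$ changes $H$ by $O(1+M)$. So (7.3) gives $\log T_N\ge H-O(\log N)$ with probability tending to one.

Conversely, let $f(\emptyset)=0$. Then $f_0=0$, and
$$\sum_mp(m)f_m^2\le N^2e^H\sum_z\check p(z)(f_{z+1}-f_z)^2.$$
By (6.2) and Lemma A.2, $\pi[f^2]\le N^Ae^H\mathcal E(f)$ for large $N$. The spectral theorem for the chain killed at $\emptyset$ now gives
$$P(T_N>t)\le\pi_{\min}^{-1/2}\exp(-tN^{-A}e^{-H}).$$
Thus $\log T_N=H+O(\log N)$ with probability tending to one. By (4.2), $H/(\sigma\sqrt N)$ converges in law to $\max_{s\le t\le1}(W_t-W_s)$. By Lévy's theorem, this has the law of $\max_{t\le1}|W_t|$. ∎

## Appendix A. Two estimates valid in every environment

Potter's bounds [BGT87, Theorem 1.5.6] give, for $1\le i\le j$,
$$K(i)\ge ci^{-q},\qquad c\,(i/j)^q\le K(j)/K(i)\le C. \tag{A.1}$$
Consequently, for all $i,j\ge1$,
$$K(i+j)\le C\min(i,j)^qK(i)K(j). \tag{A.2}$$
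The next lemma is essentially [GT06, Lemma A.1].

**Lemma A.1.** *For $a<x<b$,*
$$0\le X_{a,b}-X_{a,x}-X_{x,b}\le\log\big(1+C\min(x-a,b-x)^qe^{-\omega_x}\big). \tag{A.3}$$

*Proof.* Configurations containing $x$ contribute $Z_{a,x}Z_{x,b}$ to $Z_{a,b}$. The others contribute $\sum_{i<x<j}Z_{a,i}K(j-i)e^{\omega_j}Z_{j,b}$. Apply (A.2) to split $K(j-i)$ at $x$. The two resulting sums are $Z_{a,x}e^{-\omega_x}$ and $Z_{x,b}$. ∎

**Lemma A.2.** *A pinned window of size $n$ has relaxation time at most $Cn^Ae^M$, uniformly in the position of $b$.*

*Proof.* Each configuration has exactly one loop ending at $b$. Dividing its weight by $K(b-v)$ leaves $\rho$ unchanged. By (A.1), all loop weights then lie in $[cn^{-q},C]$. In particular, every flip has rate at least $cn^{-2q}e^{-M}$.

For two configurations $\tau,\tau'$ and $u\le x\le v$, let $\tau^x$ agree with $\tau'$ on $(u,x]$ and with $\tau$ on $(x,v]$. Define $\bar\tau^x$ with the roles reversed. The map $(\tau,\tau')\mapsto(\tau^x,\bar\tau^x)$ is a bijection and changes only two loop weights. Hence
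$$\rho(\tau)\rho(\tau')\le Cn^{2q}\rho(\tau^x)\rho(\bar\tau^x).$$
We have $\tau^u=\tau$ and $\tau^v=\tau'$, and $\tau^{x-1},\tau^x$ differ at most at $x$. Cauchy–Schwarz along this path gives
$$\mathrm{Var}_\rho f\le Cn^{2q+1}\sum_x\rho\big[(f(\tau)-f(\tau\triangle\{x\}))^2\big].$$
The lower bound on the rates finishes the proof. ∎
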